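\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\md}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sF}{\mathsf{F}}
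\newcommand{\sh}{\mathsf{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\begin{frontmatter}
\title{Exact boundary regularity of fully nonlinear parabolic SPDEs in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Dirichlet problem is considered for fully nonlinear stochastic parabolic equations whose noise depends nonlinearly on the gradient. A compatibility condition on the noise is shown to be necessary and sufficient for the existence of global solutions that are classical up to the boundary. For smooth equations the exact boundary regularity is also found: if precisely the first $m\ge1$ conditions of an explicit sequence hold, solutions are of class $C^s$ for every $s<2m+1$, and in general not of class $C^{2m+1}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $G\subset\R^n$ be a bounded domain with $C^\infty$ boundary and let $w^1,\dots,w^d$ be independent Wiener processes. We are concerned with the fully nonlinear stochastic partial differential equation (SPDE)
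\begin{equation}\label{eq:spde}
\md u=F(x,Du,D^2u)\vd t+H^k(x,Du)\circ\md w^k_t\quad\text{in }(0,T]\times G
\end{equation}
with zero boundary values. The function $F(x,p,M)$ is convex or concave in the symmetric matrix $M$, and for some positive $\kappa$ and $K$
\begin{equation}\label{eq:par}
\kappa|\xi|^2\le F_{M_{ij}}\xi^i\xi^j\le K|\xi|^2\quad\text{for all }\xi\in\R^n.
\end{equation}
Repeated indices are summed, and $H^k\circ\md w^k$ stands for $H^k\vd w^k+B\vd t$ with
\[
B(x,p,M)=\tfrac12H^k_p\cdot(H^k_x+MH^k_p).
\]
For linear equations, where $H^k=\sigma^{ik}p_i+g^k$, (\ref{eq:par}) is the usual strong parabolicity condition. Nonlinear equations of this form appear in pathwise stochastic control and in front propagation (see \cite{Sou}).

Our aim is to determine how smooth the solutions are at the boundary. Without noise the answer is classical. By the interior estimates of Evans and Krylov \cite{Ev,Kr82} and the boundary estimate of Krylov \cite{Kr83}, solutions belong to $C^{2+\beta}(\bar G)$, and to $C^\infty(\bar G)$ if $F$ is smooth. Noise changes this even for linear equations. Krylov \cite{Kr03} showed that the H\"older exponent at the boundary can be arbitrarily small, and Gerencs\'er \cite{Ger} that it is always positive. One may either absorb the growth of derivatives into weights \cite{Kr94,Kim} or impose compatibility conditions. Flandoli \cite{Fl} gave a series of conditions sufficient for solvability in $H^{2m+1}(G)$. Du \cite{Du20} proved $W^{2,p}$-solvability when the vectors $\sigma^{\cdot k}$ are tangent to $\pd G$ and $g$ vanishes there, and later obtained $C^{2+\alpha}$-estimates under the same condition \cite{Du26}. The nonlinear terms admitted in \cite{Du20} are of lower order.

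When $H^k$ is nonlinear in $p$, continuous solutions are provided by the viscosity theory of Lions and Souganidis \cite{LS,Sou}, which was extended to the Neumann problem in \cite{GS}. Classical solutions in the whole space were studied in \cite{BKMZ}, locally in time, and bounds on second derivatives for special equations without boundary are in \cite{GG,DHR}. Global regularity for quasilinear equations on the torus, with noise linear in the gradient, is proved in \cite{ASV}. We know of no published result on smoothness at the boundary for nonlinear $H^k$. Such noise cannot be removed by a change of the space variable, and the method of characteristics applies only while $D^2u$ is bounded. Two examples indicate what to expect.

\begin{example}\label{ex:lin}
Let $G=(0,1)$ and $\md u=u_{xx}\vd t+\sigma(x)u_x\circ\md w_t$. If $u$ is smooth at $x=0$, the drift and the noise coefficient both vanish there. Unless $u_x(t,0)=0$, this forces $\sigma(0)=0$ and $u_{xx}(t,0)=0$. The same reasoning applied to $u_{xx}$ gives $\sigma''(0)=0$, then $\sigma^{(4)}(0)=0$, and so on. Tangency is thus the first of infinitely many conditions.
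\end{example}

\begin{example}\label{ex:non}
Let $G=(0,1)$ and $\md u=u_{xx}\vd t+\phi(x)\sqrt{1+u_x^2}\circ\md w_t$. The theorems below give three different pictures. For $\phi=1$, no solution is $C^2$ up to the boundary. For $\phi=x(1-x)$, all solutions are in $C^s(\bar G)$ for $s<3$, but not always in $C^3(\bar G)$. For $\phi=\sin\pi x$, all solutions are in $C^\infty(\bar G)$.
\end{example}

The first condition takes the following form for (\ref{eq:spde}). Here $\bm n$ is the inner unit normal.

\begin{assumption}\label{as:comp}
$H^k(x,\lambda\bm n(x))=0$ for all $x\in\pd G$, $\lambda\in\R$ and $k=1,\dots,d$.
\end{assumption}

For linear equations this is the condition of \cite{Du20}. Theorem \ref{thm:main} says that it is necessary and sufficient for global classical solvability up to the boundary, with no smallness of the noise or of the data. This is a stochastic version of Krylov's boundary theorem. Theorem \ref{thm:order} treats the whole sequence of conditions and shows that the boundary regularity is always an odd integer or infinite. This exact classification seems to be new also for linear equations.

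The proof rests on a maximum principle for functions of $(x,Du)$ that are transported by the characteristics of the noise. Several ingredients have known origins. Transported test functions come from \cite{Ku,LS}, and convex functions of the gradient from Bernstein's method \cite{LSU,Lie}. The counting of good scales follows Krylov's square root law \cite{Kr03b}, used for boundary regularity in \cite{Ger}. Intervals on which the noise is small were exploited for long-time behaviour in \cite{GGLS}. The passage to second derivatives uses the perturbation method of Safonov and Caffarelli \cite{Saf,Caf}.

Section 2 contains the assumptions and the two theorems. The first is proved in Section 3: we bound the gradient in Subsection 3.1, study its oscillation in a half space in Subsection 3.2, derive the $C^{2+\beta}$-estimate in Subsection 3.3, and solve the SPDE in Subsection 3.4. The second is proved in Section 4.

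\section{Notation and main results}

The Wiener processes are given on a complete filtered probability space. We write $x=(x^1,x')$, $\R^n_+=\{x^1>0\}$ and $e_1=(1,0,\dots,0)$, and $B_r(x)$ denotes a ball. Subscripts $i,j$ on functions denote spatial derivatives. We abbreviate $F[\vf]=F(x,D\vf,D^2\vf)$, and similarly for other functions. Put
\[
\mathcal X=C([0,T]\times\bar G)\cap C((0,T];C^2(\bar G)),
\]
with its natural Fr\'echet topology.

\begin{defn}
A \emph{classical solution} with initial value $u_0$ is an adapted process $u$ with paths in $\mathcal X$ such that $u(0)=u_0$, $u=0$ on $\pd G$, and for all $x\in\bar G$ and $0<s<t\le T$, almost surely (a.s.),
\[
u(t,x)-u(s,x)=\int_s^t(F[u]+B[u])(r,x)\vd r+\int_s^tH^k[u](r,x)\vd w^k_r.
\]
\end{defn}

The functions $F$ and $H^k$ are defined for all $x\in\R^n$ and have natural growth.

\begin{assumption}\label{as:F}
$F$ is locally Lipschitz, and convex or concave in $M$. Almost everywhere it satisfies (\ref{eq:par}) and
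\[
|F(x,p,0)|\le K(1+|p|),\qquad|F_x|+(1+|p|)|F_p|\le K(1+|p|+|M|).
\]
\end{assumption}

\begin{assumption}\label{as:H}
$H^k$ is smooth and $|D_x^iD_p^jH^k|\le K_{ij}(1+|p|)^{1-j}$ for all $i,j\ge0$.
\end{assumption}

Assumption \ref{as:F} covers Bellman operators with Lipschitz coefficients, as well as quasilinear operators $a^{ij}(x,p)M_{ij}$ with $|a_x|+(1+|p|)|a_p|$ bounded.

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:F} and \ref{as:H} hold.

\emph{(i)} Under Assumption \ref{as:comp}, every Lipschitz function $u_0$ vanishing on $\pd G$ is the initial value of a unique classical solution. Almost surely $Du$ is bounded and
\[
u\in C((0,T];C^{2+\beta}(\bar G)),\qquad\beta=\beta(n,\kappa,K,G)>0.
\]
If $u_0\in C^1(\bar G)$, then also $u\in C([0,T];C^1(\bar G))$.

\emph{(ii)} If Assumption \ref{as:comp} fails, there is a $u_0\in C^\infty(\bar G)$ vanishing on $\pd G$ for which no classical solution has paths in $C([0,T];C^1(\bar G))$.
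\end{thm}

Now let $F$ be smooth. For a differential operator $\Theta$ write $\Theta'[\vf]\psi=\frac{\md}{\md\eps}\Theta[\vf+\eps\psi]|_{\eps=0}$. Define
\begin{gather*}
\sF_0[\vf]=\vf,\qquad\sF_{j+1}[\vf]=\sF_j'[\vf]F[\vf],\\
\cB_j=\{\vf\in C^\infty(\bar G):\sF_0[\vf]=\dots=\sF_j[\vf]=0\text{ on }\pd G\}.
\end{gather*}
The operator $\sF_j$ has order $2j$. It gives the $j$-th time derivative of a solution of $u_t=F[u]$; for $F[\vf]=\Delta\vf$ it is $\Delta^j$.

\begin{defn}
Condition $(\mathrm C_j)$ holds if $\sF_j'[\vf]H^k[\vf]=0$ on $\pd G$ for all $\vf\in\cB_j$ and all $k$. The \emph{order of compatibility} $m\in\{0,1,\dots,\infty\}$ is the least $j$ for which $(\mathrm C_j)$ fails.
\end{defn}

Note that $(\mathrm C_0)$ is Assumption \ref{as:comp}.

\begin{thm}\label{thm:order}
Let Assumptions \ref{as:F} and \ref{as:H} hold with $F$ smooth, and let the order of compatibility be $m\ge1$.

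\emph{(i)} Every solution given by Theorem \ref{thm:main} is smooth in $x\in G$ for $t>0$, and a.s.\ belongs to $C((0,T];C^s(\bar G))$ for all $s<2m+1$.

\emph{(ii)} If $m<\infty$, there is a $u_0\in\bigcap_j\cB_j$ with the following property. Almost surely there is a $\tau>0$ such that $u\notin C([s,t];C^{2m+1}(\bar G))$ whenever $0<s<t<\tau$.
\end{thm}

In Example \ref{ex:lin}, the Leibniz rule shows that $m$ is the least $j$ for which $\sigma^{(2j)}\ne0$ at an endpoint, so every value of $m$ occurs. In Example \ref{ex:non}, $m=0,1,\infty$ respectively.

Our coefficients are nonrandom and do not depend on $u$ itself, and the estimates are pathwise, with no claim about moments. The theorems therefore do not contain the results of \cite{Du20,Du26} for rough random coefficients.

\section{Proof of Theorem \ref{thm:main}}

We approximate $w$ by smooth paths and prove estimates that are uniform along the approximation. For a smooth path $W:(-\infty,T]\to\R^d$, constant for $t\le0$, put $W_{s,t}=W(t)-W(s)$ and
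\[
N_\gamma(W)=1+\sup_{s<t}\frac{|W_{s,t}|+\bigl|\int_s^tW_{s,r}\otimes\md W(r)\bigr|^{1/2}}{(t-s)^\gamma}.
\]
Given $\Lambda,\eps,\rho>0$, a scale $r$ is \emph{good} at time $t$ if $\osc_{[t-r^2,t]}W\le\Lambda r$ and $[t-r^2,t-r^2/4]$ contains an interval of length $\rho^2r^2$ on which $\osc W\le\eps\rho r$.

\begin{defn}\label{def:adm}
A family of such paths is \emph{admissible} if
\begin{enumerate}
\item $N_\gamma:=\sup_WN_\gamma(W)<\infty$ for every $\gamma\in[2/5,1/2)$;
\item there is a $\Lambda$, and for each $\eps>0$ there are $\rho\in(0,1/2)$ and $J_0$, such that for all $W$, $t\le T$ and $J\ge1$, at least $J/20-J_0$ of the scales $2^{-1},\dots,2^{-J}$ are good at $t$.
\end{enumerate}
\end{defn}

A single smooth path is admissible, since all small scales are good for it. Fix a smooth nondecreasing $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. With $t_i=i2^{-l}$ let
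\[
W_l(t)=w_{t_i}+\chi(2^l(t-t_i))(w_{t_{i+1}}-w_{t_i})\quad\text{for }t\in[t_i,t_{i+1}].
\]

\begin{lem}\label{lem:BM}
The family $\{W_l\}_{l\ge1}$ is a.s.\ admissible.
\end{lem}

The proof is given at the end of Subsection 3.3. In Subsections 3.1--3.3 the three assumptions hold, $F$ is smooth, $W$ ranges over an admissible family, and $u$ solves
\begin{equation}\label{eq:pde}
u_t=F[u]+H^k[u]\dot W^k\ \text{ in }(0,T]\times G,\qquad u=0\ \text{ on }\pd G.
\end{equation}
We suppose that $u$ is smooth in $(0,T]\times\bar G$ and that $u,Du$ are continuous up to $t=0$. Constants may depend on the family, on $G$, $T$, the constants in the assumptions and a bound for $Du(0)$, but not otherwise on $W$, $F$ or $u$. Assumption \ref{as:comp} gives
\begin{equation}\label{eq:F0}
F[u]=0\quad\text{on }\pd G.
\end{equation}

\subsection{Characteristics and the gradient bound}

Suppose first that the $H^k$ have compact support in $p$. Let $\Psi_{s,t}$ be the flow, from time $s$ to time $t$, of
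\[
(\dot x,\dot z,\dot p)=V_k\dot W^k,\qquad V_k=(-H^k_p,\ H^k-p\cdot H^k_p,\ H^k_x).
\]
It preserves the form $\md z-p\cdot\md x$, whose value on $V_k$ is $H^k$. We use Davie's estimate (see \cite[Chapters 10 and 11]{FV}), applied to this system together with its variational equations. For every $j$, and for $s,t$ in either order with $N_\gamma|t-s|^\gamma$ small,
\begin{equation}\label{eq:flow}
\begin{gathered}
\|\Psi_{s,t}-\id-V_kW^k_{s,t}\|_{C^j}\le CN_\gamma^2|t-s|^{2\gamma},\\
\|\Psi_{s,t}-\id\|_{C^j}\le CN_\gamma|t-s|^\gamma.
\end{gathered}
\end{equation}

Fix $s$ and write $\Psi_{t,s}(x,z,p)=(X,Z,P)$, where $X$ and $P$ do not depend on $z$. Let $\sX,\sZ,\sP$ be these functions evaluated at $(t,x,u,Du)$, and put
\[
\cL=\pd_t-a^{ij}\pd_{ij}-b\cdot D,\qquad a=F_M[u],\quad b=F_p[u]+H^k_p[u]\dot W^k.
\]
We have no useful bound for $b$. We only use that $\cL\phi\ge0$ at a maximum point of $\phi$ off the parabolic boundary.

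Let $\Theta(t,x,p)$ be a function of $X$ and $P$. Then $\Theta_t=(H^k_p\cdot\Theta_x-H^k_x\cdot\Theta_p)\dot W^k$. Differentiating (\ref{eq:pde}), we find for $\phi=\Theta(t,x,Du)$ that
\begin{equation}\label{eq:key}
\cL\phi=F_x\cdot\Theta_p-F_p\cdot\Theta_x-a^{ij}\bigl(\Theta_{x^ix^j}+2\Theta_{x^ip_l}u_{lj}+\Theta_{p_lp_h}u_{li}u_{hj}\bigr).
\end{equation}
The terms with $\dot W$ have cancelled. Since the flow preserves $\md z-p\cdot\md x$,
\begin{equation}\label{eq:contact}
\begin{gathered}
\pd_i\sZ=\sP\cdot\pd_i\sX,\qquad\pd_t\sZ=\sP\cdot\pd_t\sX+F[u],\\
\cL\sZ=\sP\cdot\cL\sX+F[u]-a^{ij}\pd_i\sX\cdot\pd_j\sP.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:graph}
Let $U$ be a ball, $\R^n$ or $G$, and let $g$ be smooth in $\bar U$ with $|D^2g|\le S$, $S\ge1$. Suppose that $\|\Psi_{s,t}-\id\|_{C^1}\le\mu$ and $\mu S$ is small. Then $\Psi_{s,t}$ maps the set $\{(x,g,Dg)\}$ onto the set $\{(y,g^\sharp,Dg^\sharp)\}$ for a smooth function $g^\sharp$, and at corresponding points
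\[
|D^2g^\sharp-D^2g|\le C\mu S^2.
\]
As a function of $t$, $g^\sharp$ solves $g^\sharp_t=H^k[g^\sharp]\dot W^k$. If $U=G$ and $g=0$ on $\pd G$, then $g^\sharp$ is defined on $\bar G$ and vanishes on $\pd G$.
\end{lem}

\begin{proof}
Let $(y,z,q)=\Psi_{s,t}(x,g,Dg)$. Then $Dy=I+O(\mu S)$ and $Dq=D^2g+O(\mu S)$, so $x\mapsto y$ is a diffeomorphism. As $\md z=q\cdot\md y$, the function $g^\sharp(y)=z$ has gradient $q$ and Hessian $Dq(Dy)^{-1}$. The equation for $g^\sharp$ is the method of characteristics. Finally, the set $\{x\in\pd G,\ z=0,\ p\in\R\bm n(x)\}$ is invariant under the flow. Indeed, in coordinates where $\pd G$ is $\{x^1=0\}$, the functions $H^k$, $H^k_{p_1}$ and $H^k_{x'}$ vanish on it.
\end{proof}

We return to general $H^k$.

\begin{lem}\label{lem:lip}
There is a $\tau>0$ such that, for every $s$,
\[
\sup_{[s,s+\tau]\times G}|Du|\le\max\bigl\{1,2\sup_G|Du(s)|\bigr\}.
\]
\end{lem}

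\begin{proof}
Call the left side $L$ and suppose $L\ge1$. Replace $u$, $F$, $H^k$ by $u/L$, $F(x,Lp,LM)/L$, $H^k(x,Lp)/L$. Multiply the new $H^k$ by a fixed cut-off function of $p$, equal to one near $\{1/2\le|p|\le1\}$ and supported in $\{1/4\le|p|\le2\}$. The derivatives of the result are bounded independently of $L$. Near the set $\{|Du|\ge1/2\}$ the equation is unchanged, and on that set
\[
|F(x,Du,0)|\le C,\qquad|F_x|+|F_p|\le C(1+|D^2u|).
\]

Take a smooth $\psi$ with $|\psi|\le1/20$ and $D\psi=C_1\bm n$ on $\pd G$, where $C_1$ is chosen below. Put $\Theta=|P|^2+\psi(X)$. For small $\tau$, (\ref{eq:flow}) makes $\Theta-|p|^2-\psi(x)$ less than $1/20$ in $C^2$. Where $|Du|\ge1/2$, (\ref{eq:key}) then gives
\[
\cL\phi\le C(1+|D^2u|)-\kappa|D^2u|^2\le C_2.
\]
Let $(C_2+1)\tau\le1/10$. The maximum of $\phi-(C_2+1)(t-s)$ over $[s,s+\tau]\times\bar G$ is at least $4/5$, so $|Du|^2\ge7/10$ at a maximum point. That point cannot lie in $(s,s+\tau]\times G$.

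Suppose it lies on $\pd G$ and $t>s$. There $Du$ is normal, $|\Theta_p\cdot\bm n|\ge1$ and $|\Theta_p|\le3$. The tangential-tangential entries of $D^2u$ are bounded in terms of the curvature of $\pd G$. The tangential part of $D\phi=\Theta_x+D^2u\,\Theta_p$ vanishes, which bounds the mixed entries. Then (\ref{eq:F0}) bounds the last entry. These bounds do not depend on $C_1$. Hence $\bm n\cdot D\phi\ge C_1-C>0$ for large $C_1$, which is impossible at a maximum. So $t=s$, and $\sup|Du(s)|^2\ge7/10$.
\end{proof}

Consequently $|Du|\le L$ on $[0,T]\times\bar G$ for some $L\ge1$. From now on the $H^k$ are cut off outside $\{|p|\le L+1\}$. This changes neither (\ref{eq:pde}) nor Assumption \ref{as:comp}.

\begin{lem}\label{lem:time}
For every $\eps>0$ there is a $\tau>0$ such that $|u(t,x)-u(s,x)|\le5\eps$ if $|t-s|\le\tau$.
\end{lem}

\begin{proof}
Extend $u(s)$ by zero and mollify to get $g$ with $u(s)+\eps\le g\le u(s)+3\eps$, $|Dg|\le L$ and $|D^2g|\le C/\eps$. For small $t-s>0$, Lemma \ref{lem:graph} gives $|g^\sharp-g|\le\eps$ and $|D^2g^\sharp|\le C/\eps$. In particular $g^\sharp\ge0$ on $\pd G$. At an interior maximum of $u-g^\sharp$ the gradients agree, so the noise terms cancel. Hence $u\le g^\sharp+C(t-s)/\eps$. The lower bound is symmetric.
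\end{proof}

\subsection{Model equations in a half space}

Flattening $\pd G$ by $y=\psi(x)$ replaces $p$ by $D\psi^{T}p$ and $M$ by $D\psi^{T}MD\psi+p_iD^2\psi^i$. This preserves the form of the equation, the convexity or concavity, and (\ref{eq:par}) with new constants. So we consider (\ref{eq:pde}) in a fixed ball intersected with $\Sigma$, where $\Sigma=\R^n_+$ for boundary charts and $\Sigma=\R^n$ for interior ones. We have $|Du|\le L$ and
\[
|F(x,p,0)|+|F_x|+|F_p|\le C(1+|M|)\quad\text{for bounded }p.
\]
After a cut-off the $H^k$ have compact support. If $\Sigma=\R^n_+$, then $u=0$ and $H^k(x,\lambda e_1)=0$ for $x^1=0$.

Given $(t_0,x_0)$, $|p_0|\le2L$, $r\le1$ and $r^{1/2}\le\omega\le L$, set $\tilde W(t)=r^{-1}W_{t_0,t_0+r^2t}$ and
\[
\tilde u(t,x)=\frac{u(t_0+r^2t,x_0+rx)-rp_0\cdot x}{r\omega}-\frac{H^k(x_0,p_0)}{\omega}\tilde W^k(t).
\]
Then $D\tilde u=(Du-p_0)/\omega$, and $\tilde u$ solves an equation of the same form with
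\begin{align*}
\tilde F(x,p,M)&=\frac r\omega F\Bigl(x_0+rx,\ p_0+\omega p,\ \frac\omega rM\Bigr),\\
\tilde H^k(x,p)&=\frac{H^k(x_0+rx,p_0+\omega p)-H^k(x_0,p_0)}{\omega}.
\end{align*}
We call this the equation \emph{normalized at scale $r$}, drop the tildes, and use it only where $|Du|\le1$. Write $\sh=|D^2u|$.

\begin{lem}\label{lem:norm}
For each $R$ there is a $C_R$ such that the following holds when $\vs:=C_Rr^{1/10}$ is small. Let $\osc W\le\lambda\le\Lambda$ on a time interval of length at most one containing $s$ and $t$, and put $\mu=C\lambda+\vs$, with $C$ independent of $R$. Then, on $\{|x|\le R+1,\ |p|\le10\}$,
\begin{equation}\label{eq:n1}
\|\Psi_{t,s}-\id\|_{C^2}\le\mu,\qquad\|P-p\|_{C^2}+\|X_x-I\|_{C^1}\le\vs.
\end{equation}
Moreover $|F(x,Du,0)|\le\vs$ and, for $|q|\le1$,
\begin{gather}
|D\sX-I|\le C(\vs+\mu\sh),\qquad|\cL\sX|\le C(\vs+\sh+\mu\sh^2),\label{eq:n2}\\
\cL|\sP-q|^2\le-\kappa\sh^2+C\vs.\label{eq:n3}
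\end{gather}
\end{lem}

\begin{proof}
Apply (\ref{eq:flow}) with $\gamma=2/5$ before normalizing. The remainder is $O(r^{8/5})$ in $C^2$. Normalization multiplies it by at most $C/(r\omega)\le Cr^{-3/2}$. In the main term, the $p$-derivatives of the normalized $H^k$ are bounded, while every derivative involving $x$ is $O(r/\omega)=O(r^{1/2})$. This proves (\ref{eq:n1}).

The normalized $F$ satisfies $|F(x,Du,0)|\le\vs$, $|F_x|\le\vs(1+\sh)$ and $|F_p|\le\vs+C\sh$. The chain rule and (\ref{eq:key}) give (\ref{eq:n2}), together with
\[
|\cL\sP|\le C\vs(1+\sh^2),\qquad|D\sP-D^2u|\le C\vs(1+\sh).
\]
Since $\cL|\sP-q|^2=2(\sP-q)\cdot\cL\sP-2a^{ij}\pd_i\sP\cdot\pd_j\sP$, (\ref{eq:n3}) follows.
\end{proof}

While the noise is small, flatness of $u$ controls its gradient pointwise.

\begin{lem}\label{lem:flat}
There are $R\ge2$ and $\eps_1>0$ with the following property for all small $r$. Let $u$ be a normalized solution with $|Du|\le1$ in $[0,1]\times\bar B_R$, and let $\osc_{[0,1]}W\le\eps_1$. Suppose $|u(0,\cdot)-\ell|\le\eps_1$ in $B_R$, where $\ell$ is affine with gradient $p_1$, $|p_1|\le1$. Then $|Du(1,\cdot)-p_1|\le1/10$ in $B_{1/40}$.
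\end{lem}

\begin{proof}
Take $s=0$, $\lambda=\eps_1$ and $R$ large. Apply Lemma \ref{lem:graph} to $g=\ell+\eps_1+2|x|^2/R$ on $B_{R+1}$. For small $\mu$,
\[
|g^\sharp-g|\le C\mu,\qquad|D^2g^\sharp|\le C(R^{-1}+\mu).
\]
The radial derivative of $g^\sharp$ on $\pd B_R$ is at least $2$, so $u-g^\sharp$ has no spatial maximum there. The maximum principle gives $u\le g^\sharp+C(R^{-1}+\mu)t$. With the symmetric lower bound and (\ref{eq:n1}), the function $\sY=\sZ-\ell(\sX)$ satisfies
\[
|\sY|\le\varpi:=C(R^{-1}+\mu)\quad\text{in }[0,1]\times\bar B_2.
\]
By (\ref{eq:contact}) and Lemma \ref{lem:norm},
\[
|\cL\sY|\le C(1+\sh^2),\qquad|D\sY|\ge|\sP-p_1|-C\mu(1+\sh).
\]

On $[0,1]\times\bar B_2$ consider
\[
\phi=|\sP-p_1|^2+K_1\sY^2-2|\sX|^2-6(1-t).
\]
We will have $K_1\varpi^2\le1/800$, so $\phi<0$ on the parabolic boundary. If $\max\phi\ge1/400$, then $|\sP-p_1|^2\ge1/800$ at a maximum point. At that point, for small $\mu$,
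\[
0\le\cL\phi\le-\frac\kappa2\sh^2+C_1-\frac{\kappa K_1}{800}+CK_1\varpi(1+\sh^2),
\]
where $C_1$ and $C$ do not depend on $K_1$ or $R$. Choose $K_1$ large, then $R$ large, and then $\eps_1$ and $r$ small. The right side becomes negative, so $\phi<1/400$. For $t=1$ and $|x|\le1/40$ this gives $|\sP-p_1|^2\le1/400+2(1/40+\mu)^2$, and the claim follows.
\end{proof}

We return to the unnormalized variables. For a constant $R_0$ fixed below, let
\begin{gather*}
Q_r=[t_0-r^2,t_0]\times(\bar B_{3R_0r}(x_0)\cap\bar\Sigma),\\
\omega(r)=\max\Bigl\{r^{1/2},\ \min_{p_0}\sup_{Q_r}|Du-p_0|\Bigr\}.
\end{gather*}
This is used in two cases. In the \emph{interior case}, $B_{3R_0r}(x_0)\subset\Sigma$ and $p_0$ is arbitrary. In the \emph{boundary case}, $x_0\in\pd\Sigma$ and $p_0$ is restricted to $\R e_1$.

\begin{prop}\label{prop:osc}
There are $R_0$, $\eps>0$ and $\vartheta,\delta_0\in(0,1)$ such that, in both cases, $\omega(\vartheta r)\le(1-\delta_0)\omega(r)$ for every sufficiently small scale $r$ that is good at $t_0$.
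\end{prop}

\begin{proof}
Normalize at scale $r$ with $\omega=\omega(r)$ and the minimizing $p_0$. Then $|Du|\le1$ in $[-1,0]\times(\bar B_{3R_0}\cap\bar\Sigma)$, and Lemma \ref{lem:norm} holds with $\lambda=\Lambda$. In the boundary case $H^k(x_0,p_0)=0$ before normalization, so both the boundary condition and the compatibility survive.

Step 3 produces a constant $C_0$ depending only on $n$ and the parabolicity constants. Fix $\theta\le1/4$ with $4C_0\sqrt\theta\le1-\theta$. Then fix $R_0$ so that $\theta R_0\ge\mu+1$ whenever $\vs\le1$.

\emph{Step 1: a ball on which the gradient is almost constant.} There is a $c_1>0$ with the following property. Every $1$-Lipschitz function on the unit ball is within $\eps_1\varrho/R$ of an affine function of slope at most one on some sub-ball of radius $\varrho\ge c_1$. This follows by contradiction from the theorems of Arzel\`a--Ascoli and Rademacher (cf.\ \cite{BJLPS}).

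Put $\eps=\eps_1c_1/R$. Since $r$ is good, $\osc W\le\eps\rho$ on some $[s_0,s_0+\rho^2]\subset[-1,-1/4]$. Apply the preceding fact to $u(s_0,\cdot)$ on $B_\rho(R_0e_1)$. We get a ball $B_\varrho(x_1)$ with $\varrho\ge c_1\rho$, on which $u(s_0,\cdot)$ is $\eps_1\varrho/R$-close to an affine function with gradient $p_1$. As $\eps\rho\le\eps_1\varrho/R$, Lemma \ref{lem:flat} applies at scale $r\varrho/R$, with the same $\omega$ and $p_0$. Hence, with $\rho_1=c_1\rho/(40R)$,
\begin{equation}\label{eq:ball}
|Du(s,\cdot)-p_1|\le\tfrac1{10}\ \text{ in }B_{\rho_1}(x_1),\qquad|x_1-R_0e_1|\le1,
\end{equation}
for some $s\in[-1,-1/4]$. From now on $\sX$ and $\sP$ refer to this $s$.

In the interior case let $\nu=p_1$. In the boundary case let $\nu=\pm e_1$ with $\nu\cdot p_1\ge0$. We shall prove that, for some $\delta_1>0$ and all unit vectors $e$ with $e\cdot\nu\le1/2$,
\begin{equation}\label{eq:cap}
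|Du+e|^2\le4-\delta_1\quad\text{in }[-1/8,0]\times(\bar B_{\theta R_0}\cap\bar\Sigma).
\end{equation}
Fix such an $e$. In the boundary case with $|e^1|\le4/5$, replace $x_1$ by $-R_0e_1$, so that $B_{\rho_1}(x_1)$ misses $\bar\Sigma$. In all other situations $e\cdot p_1\le3/5$, and (\ref{eq:ball}) applies. Either way,
\begin{equation}\label{eq:start}
|Du(s,\cdot)+e|^2\le3.6\quad\text{in }B_{\rho_1}(x_1)\cap\bar\Sigma.
\end{equation}

\emph{Step 2: a barrier.} Let $g(t)$ be smooth and nondecreasing, with bounded derivative, $g(s)=\rho_1^2$, and $g=(1+3\theta)^2R_0^2$ for $t\ge-1/8$. Put
\[
\xi=(g(t)-|x-x_1|^2)_+,\qquad\eta=e^{-k(t-s)}\xi^4,\qquad E=e^{-k(t-s)}\xi^2.
\]
Since $|x-x_1|^2\ge\rho_1^2-\xi$ on the support of $\xi$, for large $k$ we have
\[
\eta_t-a^{ij}\eta_{ij}\le E(-k\xi^2+C\xi-48\kappa\rho_1^2)\le-\kappa\rho_1^2E.
\]
Also $|D\eta|+|D^2\eta|\le CE$. By (\ref{eq:n2}),
\[
\cL\bigl(\eta(t,\sX)\bigr)\le E\bigl(-\kappa\rho_1^2+C(\vs+\sh+\sh^2)\bigr)\le C(\vs+\sh^2).
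\]
Define
\[
\Phi(t,x,p)=|P+e|^2-4+\delta\eta(t,X)+\vs^{1/2}X^1-\vs^{1/4}(t-s),\qquad\phi=\Phi(t,x,Du).
\]
Choose $\delta$ small, with $\delta\eta\le1/10$, and then $r$ small. By (\ref{eq:n2}) and (\ref{eq:n3}),
\[
\cL\phi\le-\kappa\sh^2+C\delta(\vs+\sh^2)+C\vs^{1/2}(1+\sh^2)-\vs^{1/4}<0.
\]
At $t=s$ we have $\phi\le C\vs^{1/2}$ by (\ref{eq:start}). The same bound holds for $|x|=3R_0$, where $|\sX-x_1|\ge(2-\theta)R_0$ and so $\eta(t,\sX)=0$. Therefore a maximum of $\phi$ exceeding $\vs^{1/4}$ can only occur in the boundary case, at a point with $x^1=0$, $|x|<3R_0$ and $t>s$.

\emph{Step 3: the flat boundary.} At such a point $|Du+e|^2\ge3.9$, and hence $|Du-e|^2\le0.1$. As $Du\in\R e_1$, we get $|e'|^2\le0.1$. Thus $|e^1|>4/5$, and $x_1$ is the point in (\ref{eq:ball}). By (\ref{eq:n1}),
\[
\Phi_p=2(Du+e)+O(\delta+\vs^{1/2}),\qquad\Phi_x=\delta D\eta(t,\sX)+\vs^{1/2}e_1+O(\vs).
\]
In particular $|\Phi_{p_1}|\ge1$ and $|\Phi_p|\le5$. For $i,j\ge2$ we have $u_{ij}=0$ and $0=\pd_j\phi=\Phi_{x^j}+\Phi_{p_1}u_{1j}$, so $|u_{1j}|\le|\Phi_{x^j}|$. By (\ref{eq:F0}), $|u_{11}|\le C(|\Phi_{x'}|+\vs)$. Consequently
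\[
\pd_1\phi\ge\Phi_{x^1}-C_0|\Phi_{x'}|-C\vs\ge\delta(\eta_{x^1}-C_0|\eta_{x'}|)+\vs^{1/2}-C\vs.
\]
The vector $D\eta(t,\sX)$ is a nonnegative multiple of $y=x_1-\sX$. If it is not zero, then $|y|\le(1+3\theta)R_0$ and $y^1\ge(1-\theta)R_0$. It follows that $|y'|\le4\sqrt\theta R_0\le y^1/C_0$. So $\pd_1\phi>0$, which is impossible at a maximum.

Thus $\phi\le\vs^{1/4}$. In the cylinder of (\ref{eq:cap}) we have $|\sX-x_1|\le(1+2\theta)R_0$, so $\eta(t,\sX)$ is bounded below by a positive constant. This proves (\ref{eq:cap}) for small $r$.

\emph{Step 4: a smaller range.} Let $\tau=\delta_1/8$, and let $q$ be a value of $Du$ in that cylinder. If $|q|\le1-2\tau$, then $|q-\tau\nu|\le1-\tau$. Otherwise $e=q/|q|$ violates (\ref{eq:cap}), so $e\cdot\nu>1/2$ and
\[
|q-\tau\nu|^2\le|q|^2-\tau|q|+\tau^2\le1-\tau/2.
\]
In the boundary case the new centre $\tau\nu$ lies on $\R e_1$. The proposition follows with $\vartheta=\theta/3$ and $\delta_0=\tau/4$.
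\end{proof}

\subsection{A priori estimates}

\begin{prop}\label{prop:C1}
There is an $\alpha>0$ such that $\|Du(t)\|_{C^\alpha(\bar G)}\le C(t_*)$ for $0<t_*\le t\le T$.
\end{prop}

\begin{proof}
Fix $t_0\ge t_*$ and a point $x$ in a chart. Let $j_x$ be the least $j$ with $B_{3R_02^{-j}}(x)\subset\Sigma$. For $j\le j_x-2$ use the boundary cylinders $Q_{2^{-j}}$ centred at $(0,x')$. For $j\ge j_x$ use the interior cylinders centred at $x$. These cylinders are nested, so $\omega(2^{-j})$ is nonincreasing along them.

Let $2^{-i}\le\vartheta$. Apart from a bounded number of indices, Proposition \ref{prop:osc} applies at every good scale. It gains the factor $1-\delta_0$ within $i$ steps. Among the first $J$ scales there are at least $J/(20i)-C$ good ones that are $i$ steps apart. Hence $\omega(2^{-J})\le C2^{-\alpha J}$ with $2^{-20i\alpha}=1-\delta_0$.
\end{proof}

For second derivatives we need a deterministic lemma. Let $x_0\in\bar\Sigma$ and $C_\rho=(t_0-\rho^2,t_0]\times(B_\rho(x_0)\cap\Sigma)$.

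\begin{lem}\label{lem:camp}
Let $\mathcal F(M)$ be convex or concave and satisfy (\ref{eq:par}). There is a $\bar\beta=\bar\beta(n,\kappa,K)\in(0,1)$, which is arbitrary if $\mathcal F$ is affine, such that the following holds for $\beta<\bar\beta$. Let $v$ be smooth in $\bar C_r$ and vanish on $\pd\Sigma$, with $|v_t|+|D^2v|\le S$ and
\[
\sup_{C_\rho}|v_t-\mathcal F(D^2v)|\le S(\rho/r)^\beta\quad\text{for }\rho\le r.
\]
Then, for each $\rho\le r$, $v(t_0,\cdot)$ is within $CSr^{-\beta}\rho^{2+\beta}$ of a quadratic polynomial on $B_\rho(x_0)\cap\Sigma$.
\end{lem}

\begin{proof}
Let $\mathcal E_v(\rho)$ be the distance in $L^\infty(C_\rho)$ from $v$ to the functions $q=ct+(\text{quadratic in }x)$. We recall the Evans--Krylov estimate, in the interior and up to a flat boundary \cite{Ev,Kr82,Kr83,Wa}. If $\mathcal F_1$ is convex or concave, satisfies (\ref{eq:par}) and $\mathcal F_1(0)=0$, then a viscosity solution of $h_t=\mathcal F_1(D^2h)+c$ in $C_1$ is $C^{1+\bar\beta/2,2+\bar\beta}$ in $C_{1/4}$. Its norm is bounded in terms of $\sup|h|$, $|c|$ and the $C^3$-norm of the data on the flat boundary, the last being needed only if $\mathrm{dist}(x_0,\pd\Sigma)<1/2$.

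Let $g$ solve $g_t=\mathcal F(D^2g)$ in $C_\rho$, with $g=v$ on the parabolic boundary. By comparison, $|v-g|\le S\rho^2(\rho/r)^\beta$. Apply the estimate above, rescaled, to $h=g-q$. The constant $c$ is controlled by $\sup|h|$, by comparison with paraboloids. So are the boundary data, being polynomial. Thus, for $\vartheta\le1/4$,
\[
\mathcal E_g(\vartheta\rho)\le C\vartheta^{2+\bar\beta}\mathcal E_g(\rho),\qquad\mathcal E_v(\vartheta\rho)\le C\vartheta^{2+\bar\beta}\mathcal E_v(\rho)+CS\rho^2(\rho/r)^\beta.
\]
Fix $\vartheta$ small and iterate, starting from $\mathcal E_v(r)\le CSr^2$.
\end{proof}

\begin{prop}\label{prop:C2}
There is a $\beta=\beta(n,\kappa,K,G)>0$ such that $\|u(t)\|_{C^{2+\beta}(\bar G)}\le C(t_*)$ for $0<2t_*\le t\le T$.
\end{prop}

\begin{proof}
Take $\beta<\min\{\bar\beta,4/5\}$, and $\gamma\in[2/5,1/2)$ with $2\gamma>1-\alpha$. Suppose that $|D^2u|\le S$ on $[t_0-r^2,t_0]\times\bar G$, where $S\ge1$ and $Sr^{2\gamma}=c$ is a small constant. We claim that
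\begin{equation}\label{eq:semi}
[D^2u(t_0)]_{C^\beta(\bar G)}\le CSr^{-\beta}.
\end{equation}

Let $v(t)=u(t)^\sharp$ be the transform of $u(t)$ by $\Psi_{t,t_0}$, given by Lemma \ref{lem:graph}. Then $v(t_0)=u(t_0)$ and $v=0$ on $\pd G$. By (\ref{eq:contact}),
\begin{equation}\label{eq:lag}
v_t(t,\sX(t,x))=F[u](t,x).
\end{equation}
Hence $|v_t|+|D^2v|\le CS$. For $t_0-\rho^2\le t\le t_0$ the flow is $C\rho^{2\gamma}$-close to the identity, so $|v_t-F[v]|\le CS^2\rho^{2\gamma}$.

Pass to a chart and let $\mathcal F(M)=F(x_0,Dv(t_0,x_0),M)$. By interpolation, $Dv$ oscillates by at most $CS\rho$ in $C_\rho$. Therefore
\[
|v_t-\mathcal F(D^2v)|\le CS^2\rho^{2\gamma}\le CS(\rho/r)^\beta\quad\text{in }C_\rho.
\]
Lemma \ref{lem:camp}, applied at every $x_0$, and Campanato's characterization of H\"older spaces give (\ref{eq:semi}).

Now let $t_0$ maximize $(t-t_*)\sup_G|D^2u(t)|$ on $[t_*,T]$, and put $S=2\sup_G|D^2u(t_0)|$. We may assume $S\ge1$. Then $|D^2u|\le S$ for $(t_*+t_0)/2\le t\le t_0$. If $r^2>(t_0-t_*)/2$, the definition of $r$ gives $(t_0-t_*)S\le C$. Otherwise we interpolate between (\ref{eq:semi}) and Proposition \ref{prop:C1} at the scale $c'r$, with $c'$ small:
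\[
\frac S2\le CS(c')^\beta+C(c'r)^{\alpha-1}\le\frac S4+CS^{(1-\alpha)/(2\gamma)}.
\]
The last exponent is less than one, so $S\le C$. Thus $D^2u$ is bounded for $t\ge3t_*/2$, and (\ref{eq:semi}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BM}]
The dyadic piecewise linear interpolations of $w$ a.s.\ have bounded $N_\gamma$ (see \cite[Chapter 13]{FV}). The path $W_l$ differs from them by a uniformly Lipschitz time change. This gives the first property.

For the second, we treat $w$ first. We may use a two-sided Wiener process, whose oscillations are larger. Fix $J$, and round $t$ up to $t'\in4^{-J-2}\mathbb Z$. For $r=2^{-j}$, $j\le J$,
\[
[t'-r^2,t'-r^2/2]\subset[t-r^2,t-r^2/4],\qquad[t-r^2,t]\subset[t'-4r^2,t'].
\]
The intervals $[t'-r^2,t'-r^2/2]$ are disjoint. Split each into intervals of length $\rho^2r^2$. On each of these, independently, $\osc w\le\eps\rho r/2$ with a positive probability depending only on $\eps$ and $d$. For small $\rho$, the probability that this never happens at a given scale is at most $2^{-16}$. The probability of $J/4$ or more such scales is then at most $2^J2^{-4J}=8^{-J}$.

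Next let $\xi_i=2^i\osc_{[t'-4^{1-i},t'-4^{-i}]}w$. These variables are independent and identically distributed, with $\E e^{\xi_1}<\infty$. We have
\[
\sum_{j\le J}2^j\osc_{[t'-4^{1-j},t']}w\le\sum_ic_i\xi_i,\qquad0\le c_i\le2,\quad\sum_ic_i=2J.
\]
By Jensen's inequality, $\E\exp(\frac12\sum c_i\xi_i)\le(\E e^{\xi_1})^J$. So, for large $\Lambda=\Lambda(d)$, the probability that $J/4$ or more terms on the left exceed $\Lambda/2$ is at most $8^{-J}$.

There are $O(4^J)$ relevant points $t'$. By the Borel--Cantelli lemma, a.s.\ there is a $J_1$ such that, for all $t$ and $J$, at least $J/2-J_1$ of the first $J$ scales are good for $w$ with constants $\Lambda/2,\eps/2,\rho$. It suffices to consider $\eps=1,1/2,1/3,\dots$.

Finally, $|W_l-w|\le N2^{-2l/5}$ and $|\dot W_l|\le N2^{3l/5}$ with a random $N$. For large $l$, the scales just found with $j\le l/5$ are therefore good for $W_l$, and so are all scales with $j\ge l$. Considering the ranges $J\le l/5$, $l/5<J\le2l$ and $J>2l$, we get at least $J/20-J_1-1$ good scales. The finitely many remaining paths are smooth.
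\end{proof}

\subsection{Existence and uniqueness}

\begin{lem}\label{lem:uniq}
There is at most one classical solution with a given initial value.
\end{lem}

\begin{proof}
Let $y$ be the difference of two solutions. Fix $s,\eps>0$, start at time $s$, and stop when the $C^2$-norm of either solution reaches $R$. Approximate $F$ by a mollification, within $\eps$ on the relevant bounded set. The mean value formula gives
\[
\md y=(a^{ij}y_{ij}+b^iy_i+f)\vd t+\sigma^{ik}y_i\vd w^k,\qquad|f|\le2\eps,
\]
with bounded continuous adapted coefficients. Here $\sigma^{\cdot k}$ and $a$ are the averages of $H^k_p$ and $F_M+\frac12H^k_p\otimes H^k_p$ over the same segment. Hence $2a\ge2\kappa I+\sigma\sigma^T$.

Replace $a$ by a spatial mollification, and stop also when the two differ by $\min\{\eps,\kappa/2\}$. The probability of this extra stopping tends to zero with the mollification radius. Now $Da$ is bounded, $2a\ge\kappa I+\sigma\sigma^T$ and $|f|\le C_R\eps$. For even $q$, It\^o's formula, integration by parts and Young's inequality give
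\[
\md\int_Gy^q\le\Bigl(C\int_Gy^q+C_Rq\eps\int_G|y|^{q-1}\Bigr)\vd t+\md(\text{martingale}),
\]
with $C$ independent of $q$. Take expectations on the event $\{\sup|y(s)|\le\lambda\}$, apply Gronwall's lemma, and let $q\to\infty$. On that event $\sup|y(t)|\le\lambda+C_RT\eps$ a.s., up to the stopping time. Remove the extra stopping, and let $\eps\to0$ and $R\to\infty$. We obtain $\sup|y(t)|\le\sup|y(s)|$ a.s., and it remains to let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $F_l$ be mollifications of $F$, with $F_l=F$ if $F$ is smooth. They satisfy Assumption \ref{as:F} uniformly. Choose smooth $u_{0,l}$ vanishing on $\pd G$, with bounded gradients, converging to $u_0$ uniformly, and in $C^1$ if $u_0\in C^1$. We may arrange $F_l[u_{0,l}]=0$ on $\pd G$ by adding a $C^1$-small function that changes only the second normal derivative there.

For a smooth parabolic equation and such compatible data, the Dirichlet problem has a unique $C^{1+\beta/2,2+\beta}$-solution on a short time interval, and it is smooth for $t>0$ (see \cite[Section 8.5]{Lu} and \cite{LSU}). Apply this to (\ref{eq:pde}) with $F_l$, $W_l$ and $u_{0,l}$. Proposition \ref{prop:C2}, used for the single path $W_l$, lets us continue the solution $u_l$ up to time $T$. By Lemmas \ref{lem:BM}, \ref{lem:lip} and \ref{lem:time} and Proposition \ref{prop:C2}, the sequence $(u_l)$ is a.s.\ relatively compact in $\mathcal X$. Its laws are therefore tight.

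To identify limits, take $\zeta\in C_0^\infty(G)$ and put
\[
Y^k=\langle H^k[u_l],\zeta\rangle,\qquad Y^{kh}=\langle H^k_p[u_l]\cdot D(H^h[u_l]),\zeta\rangle.
\]
Integration by parts gives
\[
\dot Y^k=Y^{kh}\dot W_l^h-\langle F_l[u_l],\operatorname{div}(\zeta H^k_p[u_l])\rangle,
\]
and the last term is bounded for $t\ge s>0$. With $\Delta_i=w_{t_{i+1}}-w_{t_i}$ we get
\begin{multline*}
\langle u_l(t_{i+1})-u_l(t_i),\zeta\rangle=\int_{t_i}^{t_{i+1}}\langle F_l[u_l],\zeta\rangle\vd t+Y^k(t_i)\Delta_i^k+\tfrac12Y^{kh}(t_i)\Delta_i^k\Delta_i^h\\
+O\Bigl(2^{-l}|\Delta_i|+|\Delta_i|^2\osc_{[t_i,t_{i+1}]}Y^{kh}\Bigr).
\end{multline*}
Note that $\frac12Y^{kk}=\langle B[u_l],\zeta\rangle$, and that $u_l(t_i)$ depends only on $w$ up to time $t_i$.

Suppose $(u_l,u_{l'},w)$ converges in law along a pair of subsequences. The last component of the limit is a Wiener process for the filtration generated by all three. Sum the identity above and use the convergence of stochastic integrals \cite{KP}. The first two components of the limit satisfy the It\^o equation tested against $\zeta$, and hence pointwise by continuity. By Lemma \ref{lem:uniq} they coincide.

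By the lemma of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK}, a sequence in a Polish space converges in probability if all such joint limits are carried by the diagonal. So $u_l\to u$ in probability in $\mathcal X$, and the same computation shows that $u$ is a classical solution. It inherits the bounds on $u_l$. After decreasing $\beta$, interpolation gives continuity in $t>0$ with values in $C^{2+\beta}(\bar G)$.

Let $u_0\in C^1(\bar G)$ and $\eps>0$. Take a smooth $\psi$ vanishing on $\pd G$ with $\sup|Du_0-D\psi|<\eps$. The function $(u_l-\psi)/\eps$ solves an equation satisfying our three assumptions, with constants depending on $\eps$ and $\psi$. By Lemma \ref{lem:lip}, $|Du_l-D\psi|\le2\eps$ for large $l$, on a time interval independent of $l$. Hence $Du$ is continuous at $t=0$.

(ii) Let $H^k(x_0,\lambda\bm n(x_0))\ne0$, and choose $u_0$ with $Du_0(x_0)=\lambda\bm n(x_0)$. For a classical solution, $u(\cdot,x_0)=0$ has zero quadratic variation. So $H^k(x_0,Du(t,x_0))=0$ for all $t>0$, and $Du$ cannot be continuous at $t=0$.
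\end{proof}

\section{Proof of Theorem \ref{thm:order}}

It suffices to treat a finite $m\ge1$ for which $(\mathrm C_0),\dots,(\mathrm C_{m-1})$ hold. We again start with smooth solutions of (\ref{eq:pde}), and constants may now depend on higher derivatives of $F$. An expression has \emph{order} $j$ if it is a polynomial in the derivatives of orders $3,\dots,j$, with coefficients that are smooth functions of $x$ and the derivatives up to the second order.

Flatten the boundary. The operator $\sF_i$ is strictly increasing in $\pd_1^{2i}\vf$, with slope at least $\kappa^i$. So the conditions defining $\cB_j$ determine, one after another, the even normal derivatives of $\vf$ on $\pd G$ up to order $2j$. The odd ones remain free.

\begin{lem}\label{lem:inv}
Solutions of (\ref{eq:pde}) satisfy $u(t)\in\cB_m$ for $t>0$. The transform $g\mapsto g^\sharp$ of Lemma \ref{lem:graph} preserves $\cB_{m-1}$, as long as the gradients stay in the region where the $H^k$ have not been cut off.
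\end{lem}

\begin{proof}
The first claim follows by induction on $j<m$ from $(\mathrm C_j)$ and
\[
\pd_t\sF_j[u]=\sF_{j+1}[u]+\sF_j'[u]H^k[u]\dot W^k.
\]

For the second, consider the $2m$-jets at boundary points of functions in $\cB_{m-1}$. By the remark above they form a closed submanifold, given by
\[
x^1=0,\qquad\pd_{x'}^\alpha\sF_i=0\quad(i<m,\ 2i+|\alpha|\le2m).
\]
Along a characteristic, the $2m$-jet of $g^\sharp$ solves an ordinary differential equation driven by $W$. Its vector fields act on a function $\Theta$ of the jet by
\[
\Theta\mapsto\Theta'[\vf]H^k[\vf]-H^k_p[\vf]\cdot D(\Theta[\vf]),
\]
where the derivatives of order $2m+1$ cancel. Let $\vf\in\cB_{m-1}$. On the boundary $H^k_p[\vf]$ is tangential, by $(\mathrm C_0)$. For $\Theta=\pd_{x'}^\alpha\sF_i$ the first term vanishes by $(\mathrm C_i)$, and the second is a tangential derivative of zero. So the vector fields are tangent to the submanifold, which is therefore invariant.
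\end{proof}

\begin{lem}\label{lem:high}
For $s<2m+1$ and $t\ge t_*>0$ we have $\|u(t)\|_{C^s(\bar G)}\le C(s,t_*)$. All spatial derivatives of $u(t)$ are likewise bounded on compact subsets of $G$.
\end{lem}

\begin{proof}
Fix $t_0\ge t_*$. As in Proposition \ref{prop:C2}, let $v(t)$ be the transform of $u(t)$ by $\Psi_{t,t_0}$. It is now defined on an interval $[t_0-\tau,t_0]$ of fixed length, and is bounded in $C^{2+\beta}$. Since $v(t_0)=u(t_0)$, it suffices to estimate $v$. We shrink $\tau$ finitely many times without comment.

Let $X,P$ now denote the components of $\Psi_{t_0,t}$. By (\ref{eq:lag}), $v_t=\cG(t,x,Dv,D^2v)$, where
\[
\cG(t,x,p,M)=F\bigl(X,\ P,\ (P_x+P_pM)(X_x+X_pM)^{-1}\bigr).
\]
By (\ref{eq:flow}), on the relevant bounded set, $\cG$ and all its derivatives in $(x,p,M)$ are bounded and $\gamma$-H\"older in $t$ for each $\gamma<1/2$. For small $\tau$ we also have $\cG_M\ge\kappa I/2$. Put
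\[
\cN_r(t_1)=\sup_{t_1\le t\le t_0}\|v(t)\|_{C^r(\bar G)}.
\]
Let $i\ge2$ and $0<\eps<1$. The equation bounds $v_t$ in $C^{i-2+\eps}$ by a polynomial in $\cN_{i+\eps}$. By interpolation, such a polynomial also bounds $D^iv$ in the parabolic space $C^{\eps/2,\eps}$. Differentiating the equation in $x$ and using interior Schauder estimates, we obtain the interior bounds.

\emph{Step 1: $\cN_r$ is bounded for $r<3$.} Suppose $\cN_{2+\eps}$ is bounded. In a chart, let $\mathcal F$ be the affine approximation of $\cG$ in $M$ at the vertex of a cylinder $C_\rho$. Then
\[
|v_t-\mathcal F(D^2v)|\le C(\rho^{2\gamma}+\rho^{2\eps})\quad\text{in }C_\rho.
\]
By Lemma \ref{lem:camp}, $\cN_{2+\eps'}$ is bounded for every $\eps'<\min\{1,2\eps\}$. Iteration proves the claim.

\emph{Step 2: induction.} Let $1\le j\le m-1$, and suppose $\cN_r$ is bounded for all $r<2j+1$. We prove the same for $r<2j+3$. By Lemma \ref{lem:inv}, the functions $y_i=\sF_i[v]$, $i\le j$, vanish on $\pd G$. The chain rule gives
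\[
\pd_ty_j=\cG_M:D^2y_j+R,\qquad y_{i+1}=F_M:D^2y_i+R_i\quad(1\le i<j),
\]
where $R$ has order $2j+1$ and $R_i$ has order $2i+1$. We claim that, for $0<\eps<1$ and $t_1<t_2$,
\begin{equation}\label{eq:boot}
\cN_{2j+2+\eps}(t_2)\le C(t_2-t_1)^{-2}\bigl(1+\cN_{2j+1+\eps}(t_1)\bigr)^k,
\end{equation}
with $k$ depending only on $j$.

By Step 1 the coefficients $\cG_M[v]$ and $F_M[v]$ are bounded in $C^{\eps/2,\eps}$. This controls the Schauder constants, and higher norms of the coefficients enter polynomially. Each of the following norms is therefore bounded by an expression like the right side of (\ref{eq:boot}).
\begin{itemize}
\item The norm of $y_j$ in $C^{2+\eps}$, by the parabolic Schauder estimate with a cut-off in time.
\item The norms of $y_i$ in $C^{2(j-i)+2+\eps}$ for $i=j-1,\dots,1$, by the elliptic Schauder estimate.
\item The norm of $\mathcal Tv$ in $C^{2j+1+\eps}$, for each smooth vector field $\mathcal T$ tangent to $\pd G$. Indeed, $\mathcal Tv=0$ on $\pd G$, and $F_M:D^2(\mathcal Tv)-\mathcal Ty_1$ has order two.
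\item The norm of the third normal derivative of $v$ in $C^{2j-1+\eps}$, by differentiating $F[v]=y_1$ in the normal direction.
\end{itemize}
This proves (\ref{eq:boot}).

By interpolation with the bounded norm $\cN_{2j+1-\eps}$, we have $\cN_{2j+1+\eps}\le C\cN_{2j+2+\eps}^{2\eps/(1+2\eps)}$. For small $\eps$, (\ref{eq:boot}) thus becomes
\[
\cN_{2j+2+\eps}(t_2)\le C(t_2-t_1)^{-2}\bigl(1+\cN_{2j+2+\eps}(t_1)\bigr)^{1/2}.
\]
These norms are finite, since $v$ is smooth. Multiply by $(t_2-t_0+\tau)^4$, take $t_1$ midway between $t_0-\tau$ and $t_2$, and take the supremum over $t_2$. This bounds $\cN_{2j+2+\eps}$ on a shorter interval. A second use of (\ref{eq:boot}), with $\eps$ close to one, completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
(i) Apply Lemma \ref{lem:high} to the approximations $u_l$ and pass to the limit. Continuity in time follows by interpolation. By Lemma \ref{lem:inv} we also get $\sF_m[u]=0$ on $\pd G$ for $t>0$.

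(ii) Write
\[
\sF_m'[\vf]H^k[\vf]=H^k_p[\vf]\cdot D(\sF_m[\vf])+\Gamma^k[\vf],
\]
where $\Gamma^k$ has order $2m$. For $\vf\in\cB_m$ the first term vanishes on $\pd G$. Since $(\mathrm C_m)$ fails, there is a $\vf\in\cB_m$ with $\Gamma^k[\vf]\not\equiv0$ on $\pd G$ for some $k$. By Borel's lemma we can change its normal derivatives of orders $2m+2,2m+4,\dots$ so that $\vf\in\bigcap_j\cB_j$.

The equation $u_t=F[u]$ then has a solution that is smooth up to $t=0$, with initial value $\vf$ and zero boundary values. Let $u_0$ be its value at a small time $\delta$, so that still $\Gamma^k[u_0]\not\equiv0$ on $\pd G$. Take $u_{0,l}=u_0$, and extend $u_l$ to $[-\delta,0]$ by this deterministic solution. Lemma \ref{lem:high} applies to the extended solutions and gives $u\in C([0,T];C^{2m}(\bar G))$ a.s. Choose a smooth $\zeta$ such that the continuous process
\[
\Gamma^k_\zeta(t)=\int_{\pd G}\Gamma^k[u(t)]\,\zeta\vd S
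\]
is nonzero at $t=0$ for some $k$.

The function $y=\sF_m[u]$ is continuous and vanishes on $\pd G$. By interior smoothness and It\^o's formula, for $t>0$ and in $G$,
\[
\md y=(f^0+\pd_if^i)\vd t+\bigl(H^k_p[u]\cdot Dy+\Gamma^k[u]\bigr)\vd w^k.
\]
Here $f^0$ and $f^i$ have order $2m+1$, because the drift is affine in the derivatives of order $2m+2$. Take $\theta\in C_0^\infty(0,1)$ with integral one, and put
\[
\zeta_\eps=\eps^{-1}\theta(\mathrm{dist}(x,\pd G)/\eps)\,\zeta.
\]
The field $H^k_p[u]$ is $C^1$ and tangent to $\pd G$, so $\operatorname{div}(\zeta_\eps H^k_p[u])$ is bounded in $L^1$. As $y=0$ on $\pd G$, it follows that
\[
\langle H^k_p[u]\cdot Dy+\Gamma^k[u],\zeta_\eps\rangle\to\Gamma^k_\zeta\quad\text{uniformly in time, a.s.}
\]

Fix rational $0<s<t$, and partition $[s,t]$ into equal intervals of length comparable to $\eps^2$. Let $S_\eps$ be the sum of the squared increments of the martingale part of $\langle y,\zeta_\eps\rangle$. By the convergence just shown,
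\[
S_\eps\to\int_s^t|\Gamma_\zeta(r)|^2\vd r\quad\text{in probability}.
\]
Now consider the event that $u\in C([s,t];C^{2m+1}(\bar G))$. On it, $Dy$, $f^0$ and $f^i$ are uniformly continuous on $[s,t]\times\bar G$. Since $y=0$ on $\pd G$, each increment of $\langle y,\zeta_\eps\rangle$ is $o(\eps)$. Approximating $f^i$ uniformly by smooth functions, we see that the drift $\langle f^0,\zeta_\eps\rangle-\langle f^i,\pd_i\zeta_\eps\rangle$ is $o(1/\eps)$. So each martingale increment is $o(\eps)$, uniformly over the $O(\eps^{-2})$ intervals, and $S_\eps\to0$.

Hence $\Gamma_\zeta=0$ on $[s,t]$ a.s.\ on that event. But $\Gamma_\zeta$ is continuous and nonzero at $t=0$. The assertion follows, with $\tau$ the first zero of $\Gamma_\zeta$, or $T$ if there is none.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ASV} A. Agresti, M. Sauerbrey, M. Veraar, A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise, arXiv:2511.12692.
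\bibitem{BJLPS} S. Bates, W.B. Johnson, J. Lindenstrauss, D. Preiss, G. Schechtman, Affine approximation of Lipschitz functions and nonlinear quotients, Geom. Funct. Anal. 9 (1999).
\bibitem{BKMZ} R. Buckdahn, C. Keller, J. Ma, J. Zhang, Fully nonlinear stochastic and rough PDEs: classical and viscosity solutions, arXiv:1501.06978.
\bibitem{Caf} L.A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, Ann. of Math. 130 (1989).
\bibitem{DHR} N. Dabrock, M. Hofmanov\'a, M. R\"oger, Existence of martingale solutions and large-time behavior for a stochastic mean curvature flow of graphs, Probab. Theory Related Fields 179 (2021).
\bibitem{Du20} K. Du, $W^{2,p}$-solutions of parabolic SPDEs in general domains, Stochastic Process. Appl. 130 (2020).
\bibitem{Du26} K. Du, Schauder estimates and classical solutions of the Dirichlet problem for stochastic parabolic equations, arXiv:2604.17973.
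\bibitem{Ev} L.C. Evans, Classical solutions of fully nonlinear, convex, second-order elliptic equations, Comm. Pure Appl. Math. 35 (1982).
\bibitem{Fl} F. Flandoli, Dirichlet boundary value problem for stochastic parabolic equations: compatibility relations and regularity of solutions, Stochastics Stochastics Rep. 29 (1990).
\bibitem{FV} P.K. Friz, N.B. Victoir, Multidimensional Stochastic Processes as Rough Paths, Cambridge Univ. Press, 2010.
\bibitem{GG} P. Gassiat, B. Gess, Regularization by noise for stochastic Hamilton--Jacobi equations, Probab. Theory Related Fields 173 (2019).
\bibitem{GGLS} P. Gassiat, B. Gess, P.-L. Lions, P.E. Souganidis, Long-time behaviour of stochastic Hamilton--Jacobi equations, arXiv:2211.12099.
\bibitem{GS} P. Gassiat, B. Seeger, The Neumann problem for fully nonlinear SPDE, Ann. Appl. Probab. 34 (2024).
\bibitem{Ger} M. Gerencs\'er, Boundary regularity of stochastic PDEs, Ann. Probab. 47 (2019).
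\bibitem{GK} I. Gy\"ongy, N.V. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, Probab. Theory Related Fields 105 (1996).
\bibitem{Kim} K.-H. Kim, On stochastic partial differential equations with variable coefficients in $C^1$ domains, Stochastic Process. Appl. 112 (2004).
\bibitem{Kr82} N.V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).
\bibitem{Kr83} N.V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983).
\bibitem{Kr94} N.V. Krylov, A $W^n_2$-theory of the Dirichlet problem for SPDEs in general smooth domains, Probab. Theory Related Fields 98 (1994).
\bibitem{Kr03} N.V. Krylov, Brownian trajectory is a regular lateral boundary for the heat equation, SIAM J. Math. Anal. 34 (2003).
\bibitem{Kr03b} N.V. Krylov, One more square root law for Brownian motion and its application to SPDEs, Probab. Theory Related Fields 127 (2003).
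\bibitem{Ku} H. Kunita, Stochastic Flows and Stochastic Differential Equations, Cambridge Univ. Press, 1990.
\bibitem{KP} T.G. Kurtz, P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, Ann. Probab. 19 (1991).
\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{Lie} G.M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{LS} P.-L. Lions, P.E. Souganidis, Fully nonlinear stochastic partial differential equations, C. R. Acad. Sci. Paris S\'er. I Math. 326 (1998).
\bibitem{Lu} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.
\bibitem{Saf} M.V. Safonov, Classical solution of second-order nonlinear elliptic equations, Math. USSR-Izv. 33 (1989).
\bibitem{Sou} P.E. Souganidis, Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence, arXiv:1809.01748.
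\bibitem{Wa} L. Wang, On the regularity theory of fully nonlinear parabolic equations II, Comm. Pure Appl. Math. 45 (1992).
\end{thebibliography}

\end{document}
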